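\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist{leftmargin=2.1em,itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\Pword}{\operatorname{Pword}}
\newcommand{\Two}{\operatorname{Two}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\Fib}{\mathcal{F}}
\newcommand{\dia}{{\diamond}}

\title[Descent tops and pinnacle words]{Descent Tops and Pinnacle Words for Patterns of Every Length}
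\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dong, Liu, and Zhao found a bijection from $2143$-avoiding to $3421$-avoiding permutations that keeps the descent tops and reverses the order of the pinnacles. We determine all pairs of patterns that admit such a bijection. In lengths at least three there are exactly four: the known pairs $\{132,231\}$, $\{2143,3421\}$, $\{1243,3412\}$, and the new pair $\{23154,45132\}$. We also classify patterns of every length by the distribution of the pinnacle word alone. For $2143$ and $3421$, we extend the descent-top equivalence to the whole symmetric group and obtain an inequality between two vincular statistics that Burstein and Jones conjectured for Dumont permutations.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

An \emph{occurrence} of a pattern $\tau\in S_k$ in a permutation $\pi\in S_n$ is a subsequence of $\pi$ with the same relative order as $\tau$. Let $\Av_n(\tau)$ consist of the permutations in $S_n$ with no occurrence of $\tau$. The \emph{descent tops} and \emph{ascent tops} of $\pi$ form the sets
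\[
 \DT(\pi)=\{\pi_i:\pi_i>\pi_{i+1}\},\qquad
 \AT(\pi)=\{\pi_{i+1}:\pi_i<\pi_{i+1}\}.
\]
The elements of $\Pin(\pi)=\DT(\pi)\cap\AT(\pi)$ are the \emph{pinnacles}. They form a subsequence $\Pword(\pi)$ of $\pi$, called the \emph{pinnacle word}. We denote reversal by $\rev$, and direct and skew sums by $\oplus$ and $\ominus$.

We ask for which patterns $\tau,\tau'$ there are bijections $\Phi:\Av_n(\tau)\to\Av_n(\tau')$ with
\begin{equation}\label{eq:main}
 \DT(\Phi(\pi))=\DT(\pi),\qquad
 \Pword(\Phi(\pi))=\rev\bigl(\Pword(\pi)\bigr).
\end{equation}
Three pairs are known. Burstein's bijection for $132$ and $231$ \cite[Theorem~1]{Burstein} has these properties. Dong, Liu, and Zhao \cite{DLZ} constructed one for $2143$ and $3421$, which settled a case of \cite[Conjecture~11]{Burstein} and also \cite[Conjecture~5.1]{BJ}. Zhang and Zhao \cite{ZZ} gave another bijection for that pair. Theirs preserves $\AT$ as well, and therefore also handles $1243$ and $3412$. Other equivalences in length four, refined by descent tops and pinnacle sets, are due to Zhou, Zang, and Yan \cite{ZZY}.

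Our main theorem adds a fourth pair and shows that the list is then complete.

\begin{theorem}\label{thm:main}
Let $\tau$ and $\tau'$ be patterns of length at least three, possibly equal. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $n$, some bijection $\Av_n(\tau)\to\Av_n(\tau')$ satisfies \eqref{eq:main}.
\item For every $n$, some bijection $\Av_n(\tau)\to\Av_n(\tau')$ satisfies \eqref{eq:main} and preserves $\AT$.
\item The set $\{\tau,\tau'\}$ is one of
\[
 \{132,231\},\qquad\{2143,3421\},\qquad\{1243,3412\},\qquad\{23154,45132\}.
\]
\end{enumerate}
\end{theorem}

If the condition on descent tops is dropped, there are infinitely many nontrivial pairs, and we determine these too. Write $\tau\approx\rho$ if $\Pword$ has the same distribution on $\Av_n(\tau)$ and $\Av_n(\rho)$ for every $n$. Thus the second identity in \eqref{eq:main} can be achieved exactly when $\tau\approx\rev(\tau')$.

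\begin{theorem}\label{thm:pword}
Distinct patterns $\tau$ and $\rho$ satisfy $\tau\approx\rho$ if and only if
\[
 \{\tau,\rho\}=\{12\oplus\sigma,\ 21\oplus\sigma\}
 \quad\text{or}\quad
 \{\tau,\rho\}=\{\sigma\ominus12,\ \sigma\ominus21\}
\]
for some, possibly empty, permutation $\sigma$.
\end{theorem}

For $2143$ and $3421$ we prove more than is needed in Theorem~\ref{thm:main}. Let $\Two_\tau(\pi)$ be the set of letters that are second smallest in some occurrence of $\tau$ in $\pi$. Let $(2\text{-}31)\pi$ count the pairs $i<j$ with $\pi_{j+1}<\pi_i<\pi_j$, and let $(13\text{-}2)\pi=(2\text{-}31)\rev(\pi)$.

\begin{theorem}\label{thm:extension}
For every $n$, there is a bijection $\Phi:S_n\to S_n$ that preserves $\DT$ and $\AT$ and satisfies
\[
 \Two_{3421}(\Phi(\pi))=\Two_{2143}(\pi).
\]
In particular, $\Phi$ maps $\Av_n(2143)$ onto $\Av_n(3421)$. For $\pi\in\Av_n(2143)$, it satisfies \eqref{eq:main} and
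\begin{equation}\label{eq:vincular}
 (2\text{-}31)\pi\le(13\text{-}2)\Phi(\pi).
\end{equation}
\end{theorem}

\begin{example}\label{ex:preview}
The bijection for the new pair acts on $261354\in\Av_6(23154)$ by
\[
 261354\xrightarrow{\text{move }3}326154\xrightarrow{\rev}451623.
\]
The first and last words have descent tops $\{5,6\}$ and ascent tops $\{3,5,6\}$. The pinnacle word changes from $65$ to $56$. Example~\ref{ex:move} explains where the letter $3$ is sent.
\end{example}

Section~\ref{sec:sites} compares two ways of inserting a letter into a pattern-avoiding word. The bijections are constructed in Section~\ref{sec:bijections}. In Section~\ref{sec:pword} we build words that are almost determined by their pinnacle words, and we use them to prove Theorem~\ref{thm:pword}. In Section~\ref{sec:classification} we insert one more letter into such words to exclude every pair not listed in Theorem~\ref{thm:main}. Applications follow in Section~\ref{sec:consequences}.

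\section{Letter types and insertion sites}\label{sec:sites}

A \emph{word} is a finite sequence of distinct real numbers, and a \emph{factor} is a subsequence occupying consecutive positions. In an occurrence of $\tau$, each letter \emph{plays} the corresponding letter of $\tau$.

\subsection{Rises, falls, and sites}

Each letter has one of four \emph{types}. It is a pinnacle, a \emph{rise} (an ascent top only), a \emph{fall} (a descent top only), or a \emph{leaf} (neither). A nonempty word has one more leaf than it has pinnacles. We call a word \emph{alternating} if it has no rise or fall. Such a word has odd length, with leaves in the odd positions and pinnacles in the even positions.

Let $\alpha$ be a word and $v$ a number not in $\alpha$. The maximal factors of $\alpha$ with all letters below $v$ are \emph{slots}, and those with all letters above $v$ are \emph{hills}. The left end of a slot is a \emph{fall site}, and its right end is a \emph{rise site}. Inserting $v$ makes it a fall exactly at the fall sites, and a rise exactly at the rise sites. An insertion at a site does not change the type of any other letter.

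Fix a pattern $\tau$. A site is \emph{open} if inserting $v$ there gives a word avoiding $\tau$. We call $\tau$ \emph{balanced} if, for every $\tau$-avoiding $\alpha$ and every $v$, there are equally many open fall sites and open rise sites.

\begin{lemma}\label{lem:switch}
If $\tau$ is balanced, then some bijection of $\Av_n(\tau)$ onto itself interchanges $\DT$ with $\AT$ and preserves $\Pword$. There is also such a bijection of $S_n$.
\end{lemma}

\begin{proof}
Define an involution $\theta_v$ as follows. If $v$ is a leaf or a pinnacle, do nothing. Otherwise $v$ occupies the $i$th open site of its kind in the word obtained by deleting it, for some $i$. Move it to the $i$th open site of the other kind. This changes the type of $v$ only, and preserves $\Pword$. The required map is $\theta_n\cdots\theta_1$. For $S_n$, regard every site as open.
\end{proof}

On $S_n$, the maps $\theta_v$ are the valley-hopping involutions, Br\"and\'en's modification \cite{Branden} of the Foata--Strehl action \cite{FS}.

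\subsection{Double sites}

A site is \emph{double} if, after the insertion, $v$ plays a leaf of $\tau$ in one occurrence and a pinnacle of $\tau$ in another.

\begin{lemma}[Cancellation]\label{lem:double}
Let $\alpha$ avoid $\tau$, and insert $v$ at a site.
\begin{enumerate}[label=\textup{(\roman*)}]
\item An occurrence in which $v$ plays a leaf survives when $v$ is moved to the other end of its slot.
\item If $v$ plays a pinnacle, then $v$ has a larger neighbor $u$, and the hill containing $u$ lies between two slots. The occurrence survives when $v$ is moved across that hill. Moreover, some letter of the occurrence has value strictly between $v$ and $u$.
\end{enumerate}
If, at all sites, $v$ plays only leaves and pinnacles, then
\begin{equation}\label{eq:cancel}
\begin{split}
 &\#\{\text{open fall sites}\}-\#\{\text{open rise sites}\}\\
 &\qquad=\#\{\text{double fall sites}\}-\#\{\text{double rise sites}\}.
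\end{split}
\end{equation}
\end{lemma}

\begin{proof}
In (i), the neighbors of $v$ in the occurrence exceed $v$, so the occurrence uses no letter of the slot. In (ii), $v$ has two smaller neighbors in the occurrence. Hence the hill exists, has a slot on each side, and contains no letter of the occurrence. If no letter of the occurrence had value between $v$ and $u$, replacing $v$ by $u$ would give an occurrence in $\alpha$.

By (i), $v$ can play a leaf at equally many sites of the two kinds. By (ii), the same is true for pinnacles. The total numbers of sites of the two kinds also agree, so inclusion--exclusion gives \eqref{eq:cancel}.
\end{proof}

\section{The bijections}\label{sec:bijections}

\subsection{Two balanced patterns}

\begin{proposition}\label{prop:balanced}
The patterns $132$ and $23154$ are balanced.
\end{proposition}

\begin{proof}
Both patterns are alternating, so \eqref{eq:cancel} applies. By Lemma~\ref{lem:double}(ii), $v$ never plays the largest letter. Hence $132$ has no double sites.

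Let $\alpha$ avoid $23154$, and insert $v$ at a double site. The pinnacle played by $v$ is $3$, say in the occurrence
\[
 a_2,\ v,\ a_1,\ a_5,\ a_4.
\]
The letter $v$ cannot play $1$, because its smaller neighbor could replace it. It cannot play $4$ in an occurrence $b_2,b_3,b_1,b_5,v$, because $b_2,b_3,b_1,a_5,a_4$ would be an occurrence in $\alpha$. Thus there is an occurrence
\begin{equation}\label{eq:leafrole}
 v,\ b_3,\ b_1,\ b_5,\ b_4.
\end{equation}

Suppose that $b_3$ lies in the hill next to $v$. Then $b_3$ precedes $a_1$. If $a_1$ precedes $b_5$, then $a_2,b_3,a_1,b_5,b_4$ is an occurrence in $\alpha$. Otherwise $b_1$ precedes $a_1$, and $\alpha$ has the occurrence
\[
 a_2,b_3,b_1,b_5,b_4\quad\text{if }b_1<a_2,
 \qquad
 a_2,b_1,a_1,a_5,a_4\quad\text{if }b_1>a_2.
\]
Each case is a contradiction.

The hill therefore contains no letter of \eqref{eq:leafrole}, and both occurrences survive when $v$ crosses it. Crossing the hill pairs the double fall sites with the double rise sites, so the right side of \eqref{eq:cancel} is zero.
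\end{proof}

\begin{example}\label{ex:move}
The only rise or fall of $261354$ is $3$. Inserting it into $26154$ at the rise sites gives $236154$ and $261354$. The fall sites give $326154$ and $263154$. Of these four words, only $261354$ and $326154$ avoid $23154$, so $\theta_3$ exchanges them. Ordinary valley hopping sends $261354$ to $263154$ and thus does not act on $\Av_6(23154)$.
\end{example}

\subsection{The patterns 2143 and 3421}

We use the encoding of Fran\c{c}on and Viennot \cite{FV}; see also \cite{ALR}. Begin with one symbol $\dia$. For $v=n,n-1,\ldots,1$, replace the $j_v$th of the $m_v$ current diamonds by
\[
 \dia v\dia,\qquad \dia v,\qquad v\dia,\qquad\text{or}\qquad v.
\]
Each permutation arises from exactly one such sequence of steps that leaves no diamond. The four replacements make $v$ a pinnacle, a rise, a fall, and a leaf, respectively. As in \cite{ZZ}, we interchange rises with falls and rearrange the letters that are constrained by the pattern.

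\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Call a diamond \emph{active} if the letters already placed to its right contain an inversion. Just before step $v$, the active diamonds are the first $a_v$ diamonds, for some $a_v\ge0$. If the replacement at step $v$ contains $d_v$ diamonds, then
\begin{equation}\label{eq:active}
 a_{v-1}=\begin{cases}
 a_v-1+d_v,& j_v\le a_v,\\
 j_v-1,& j_v>a_v.
 \end{cases}
\end{equation}
Indeed, $v$ is smaller than all letters placed earlier. Hence the new diamonds inherit the status of the replaced one, and diamonds farther right keep their status. Every diamond farther left is followed by an earlier letter and then by $v$, so it is active afterward.

Define $\Theta:S_n\to S_n$ by interchanging the replacements $\dia v$ and $v\dia$ for all $v$, and by changing $j_v$ to $a_v+1-j_v$ whenever $j_v\le a_v$. The numbers $m_v$ do not change, and by \eqref{eq:active} neither do the numbers $a_v$. Thus $\Theta$ is an involution that interchanges $\DT$ with $\AT$.

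The diamonds present after step $v$ stand for the letters below $v$. Consequently,
\begin{align*}
 v\in\Two_{2143}(\pi)&\iff j_v\le a_v\text{ and }\bigl(j_v<a_v\text{ or }v\in\DT(\pi)\bigr),\\
 v\in\Two_{1243}(\pi)&\iff j_v\le a_v\text{ and }\bigl(j_v>1\text{ or }v\in\AT(\pi)\bigr).
\end{align*}
The map $\Theta$ interchanges these conditions. Therefore $\Phi=\rev\circ\,\Theta$ has the asserted properties on $S_n$.

Now let $\pi$ avoid $2143$. A step with $j_v\le a_v$ then has $j_v=a_v$ and creates no pinnacle. Consider the subsequence formed by the placed pinnacles and the inactive diamonds. Steps with $j_v\le a_v$ leave it unchanged, while the other steps change it in the same way for $\pi$ and $\Theta(\pi)$. Hence $\Pword(\Theta(\pi))=\Pword(\pi)$.

Finally, each diamond to the right of the one replaced at step $v$ corresponds to a descent, to the right of $v$, from above $v$ to below $v$. Thus
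\[
 (2\text{-}31)\pi=\sum_v(m_v-j_v).
\]
On $\Av_n(2143)$, the map $\Theta$ either keeps $j_v$ or lowers it to $1$. This gives \eqref{eq:vincular}.
\end{proof}

\subsection{Exchanging the two smallest letters}

The next bijection is the classical one based on Ferrers boards \cite{BW,BWX}. We recall it in order to check that it fixes the pinnacles.

\begin{proposition}\label{prop:board}
For every permutation $\sigma$, we have $12\oplus\sigma\approx21\oplus\sigma$.
\end{proposition}

\begin{proof}
The case of empty $\sigma$ is immediate. Otherwise, plot $\pi$ and call a point of the plane \emph{covered} if an occurrence of $\sigma$ lies strictly above it and to its right. Among these occurrences, one with the largest minimum uses no covered letter.

Rearrange the covered letters among their positions so that each still lies at a covered point. The set of covered points does not change. Indeed, occurrences on uncovered letters survive, and every moved letter has such an occurrence above it and to its right. These rearrangements therefore partition $S_n$ into classes.

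Generate a class by placing its covered letters in decreasing order. The positions at which a letter is covered form an initial segment that grows as the letter decreases. So the number of available positions at each step is positive and independent of earlier choices. The result avoids $12\oplus\sigma$ exactly when the leftmost available position is always chosen. It avoids $21\oplus\sigma$ exactly when the rightmost is always chosen. Each class thus contains one avoider of each pattern.

A smaller neighbor of a covered letter is covered. Hence each uncovered letter has the same type throughout a class. A covered pinnacle, with its two neighbors, would produce both patterns. The two avoiders therefore have the same pinnacles in the same positions.
\end{proof}

\section{Recovering a pattern from pinnacle words}\label{sec:pword}

\subsection{Fibers and blocks}

For an alternating word $\alpha$, its \emph{fiber} $\Fib(\alpha)$ is the set of words with the same letters and the same pinnacle word. Counting leaves shows that all members are alternating, so they differ only in the order of their leaves. If $\tau\approx\rho$, then each fiber contains equally many avoiders of $\tau$ and of $\rho$.

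A \emph{block} is a factor of the form leaf, pinnacle, leaf whose three letters are consecutive in value among the letters of the word. Its pattern is $132$ or $231$. Reversing a block does not change the fiber.

\begin{lemma}\label{lem:fiber}
Choose disjoint blocks in an alternating word $\alpha$, and suppose that every leaf outside them exceeds all their letters. Then every member of $\Fib(\alpha)$ is obtained by reversing some of these blocks and permuting the other leaves.
\end{lemma}

\begin{proof}
Only two leaves are smaller than the pinnacle of the lowest block, so they are its neighbors in every member. Set them aside and repeat the argument with the next block.
\end{proof}

\subsection{Padding}\label{sec:padding}

The following construction reduces questions about a long pattern to questions about one of its factors.

Let $\tau\in S_k$ with $k\ge4$. Put $\ell=2$ if the letters $1$ and $2$ are adjacent in $\tau$. Put $\ell=3$ if the letters $1,2,3$ form a factor $132$ or $231$. Otherwise put $\ell=1$. In each case $1,\ldots,\ell$ form a factor. Write
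\[
 \tau=X\,\varphi\,Z,\qquad r=|X|,
\]
where the factor $\varphi$ contains $1,\ldots,\ell$ and ends with a letter greater than $\ell$. Let $W$ be a word with letters in $(-1,8]$, none of them in the intervals
\[
 I_q=[q+\tfrac14,\,q+\tfrac34],\qquad q=0,1,\ldots,8.
\]

Choose $k$ disjoint subintervals in the interior of each $I_q$. For every position $j$ of $\tau$ outside $\varphi$, form a \emph{column} $C_j$ with one letter in each subinterval, all letters being distinct. The \emph{forbidden pair} of $C_j$ is $(\tau_j,\tau_{j+1})$ if $j\le r$, and $(\tau_{j-1},\tau_j)$ otherwise. Arrange $C_j$ increasingly if its forbidden pair is a descent, and decreasingly if it is an ascent. Two letters of a column then cannot play its forbidden pair.

Write the columns in order of their indices, with $W$ in the place of $\varphi$. Insert one block, called a \emph{filler}, into each gap not inside $W$, including the two ends. The fillers have values below $-1$ and do not belong to the columns. Let them increase from left to right if $\ell+1$ precedes $1$ in $\tau$, and decrease otherwise. The result is the \emph{padding} of $W$.

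Call an occurrence of $\varphi$ in $W$ \emph{spaced} if, whenever two of its letters are not separated by some $I_q$, no letter of $X$ or $Z$ has value between the two letters that they play.

\begin{lemma}[Padding]\label{lem:padding}
Every spaced occurrence of $\varphi$ in $W$ extends to an occurrence of $\tau$ in the padding. Conversely, in every occurrence of $\tau$ in the padding:
\begin{enumerate}[label=\textup{(\roman*)}]
\item filler letters play only letters at most $\ell$;
\item the last letter of $\varphi$ is played in $W$ or to its left;
\item for $j\le r$, the letter $\tau_j$ is played in $C_j$ or to its right.
\end{enumerate}
If the first letter of $\varphi$ exceeds $\ell$, then all of $\varphi$ is played in $W$.
\end{lemma}

\begin{proof}
To extend a spaced occurrence, select one letter from each column. The subintervals allow all the required comparisons, since $\varphi$ contains $1$ and $I_8$ lies above $W$.

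If (i) fails, then $1,\ldots,\ell+1$ are all played by filler letters. The order of the fillers forces these letters into a single filler, so $\ell\le2$. If $\ell=2$, that filler plays a factor $132$ or $231$ of $\tau$. If $\ell=1$, then $1$ and $2$ are not adjacent in $\tau$. They are played by the two ends of the filler, whose middle letter must also be used, and we obtain the same factor. Both cases contradict the definition of $\ell$.

By (i), no filler letter plays a letter of $X$ or $Z$, or the last letter of $\varphi$. Since no column contains its forbidden pair, (iii) follows by induction from the left and (ii) by induction from the right. If the first letter of $\varphi$ exceeds $\ell$, the induction from the left continues for one more step.
\end{proof}

\subsection{The classification by pinnacle words}

\begin{proof}[Proof of Theorem~\ref{thm:pword}]
Reversing both patterns preserves $\approx$, so Proposition~\ref{prop:board} gives sufficiency. Conversely, let $\tau\approx\rho$ with $\tau\ne\rho$. Comparing the numbers of avoiders shows that the patterns have the same length $k$. We may assume $k\ge3$.

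\smallskip
\noindent\emph{Step 1: the patterns agree after $1$ is deleted.}
Take an alternating word $\alpha$ of length $2k-1$ whose pinnacles exceed all its leaves and are ordered like $\tau$ with $1$ deleted. Every member of $\Fib(\alpha)$ contains $\tau$, and hence contains $\rho$. Consider the member whose leaves are monotone in the direction opposite to the order of $1,2$ in $\rho$. An occurrence of $\rho$ uses at most one leaf, so the pinnacles are ordered like $\rho$ with $1$ deleted.

Let $\nu$ be the word obtained from either pattern by deleting $1$ and $2$. Number its gaps $0,\ldots,k-2$, including the ends. Let $g$ be the gap containing $2$. Let $h$ and $h'$ be the gaps containing $1$ in $\tau$ and $\rho$, respectively.

\smallskip
\noindent\emph{Step 2: $h=h'$.}
Suppose otherwise. By interchanging the patterns and reversing both if necessary, assume $h'<g$. The letters $1,2,3$ of $\rho$ then form a pattern $\eta\in\{123,132,312\}$. If $\eta=132$ and $h<h'$, or if $\eta=312$ and $h'<h<g$, they form $\eta$ in $\tau$ too, and we interchange the patterns. We may thus assume in addition that
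\begin{equation}\label{eq:gaps}
 h'<h\ \text{ if }\eta=132,\qquad
 h<h'\text{ or }h\ge g\ \text{ if }\eta=312.
\end{equation}

Build $\alpha$ from a copy of $\nu$ on large values. Put a block $231$ with the three lowest values into gap $h$, and a single letter $\beta_i$ of intermediate value into each other gap $i$. By Lemma~\ref{lem:fiber}, every member of $\Fib(\alpha)$ contains $\tau$.

An occurrence of $\rho$ in $\alpha$ uses at most one letter of the block, because $1,2$ form a nonadjacent increasing pair in $\rho$. So we may regard the block as a single lowest letter $\beta_h$. Choose the order
\[
\begin{array}{ll}
 \beta_0>\cdots>\beta_{h-1}>\beta_{h+1}>\cdots>\beta_{k-2}>\beta_h&\text{if }\eta=123,\\[2pt]
 \beta_0>\cdots>\beta_{h-1}>\beta_{k-2}>\cdots>\beta_{h+1}>\beta_h&\text{if }\eta=132,\\[2pt]
 \beta_{h+1}>\cdots>\beta_{k-2}>\beta_0>\cdots>\beta_{h-1}>\beta_h&\text{if }\eta=312.
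\end{array}
\]
The word $\beta_0\cdots\beta_{k-2}$ avoids $\eta$, and \eqref{eq:gaps} gives $\beta_{h'}>\beta_g$. An occurrence of $\rho$ therefore uses at most two of the $\beta_i$, and so uses the whole copy of $\nu$. This requires $\beta_{h'}<\beta_g$. Hence $\alpha$ avoids $\rho$, contradicting $\tau\approx\rho$.

\smallskip
\noindent\emph{Step 3: the letters $1,2$ lie at an end.}
Since $\tau\ne\rho$, we now have $h=h'=g$. Suppose that this gap is interior. Up to the same symmetries,
\[
 \tau=X\,c\,1\,2\,d\,Z,\qquad \rho=X\,c\,2\,1\,d\,Z,\qquad c<d.
\]
Pad the word $W=5\,x\,6\,y\,7\,z\,4$, where $xyz\in S_3$, with respect to the factor $c12d$. The result is alternating, and it is also a padding for the factor $c21d$ of $\rho$. By Lemma~\ref{lem:fiber}, a member of its fiber is specified by $xyz$ and the orientations of the $N$ fillers.

By Lemma~\ref{lem:padding}, a member avoids $\tau$ exactly when $W$ avoids $3124$. This means that $x>y$ and $xyz\ne312$. It avoids $\rho$ exactly when $W$ avoids $3214$, which means that $x<y$. The numbers of avoiders are $2\cdot2^N$ and $3\cdot2^N$, a contradiction.
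\end{proof}

\section{Obstructions and the classification}\label{sec:classification}

Call a pair $(\tau,\rho)$ \emph{mirrored} if, for every $n$, the distribution of $(\DT,\Pword)$ on $\Av_n(\tau)$ equals that of $(\AT,\Pword)$ on $\Av_n(\rho)$. Condition (i) of Theorem~\ref{thm:main} says that $(\tau,\rev(\tau'))$ is mirrored.

\begin{lemma}[Obstruction]\label{lem:obstruction}
Let $\alpha_0$ be alternating and let $v$ be a new letter. Consider the insertions of $v$ at the sites of members of $\Fib(\alpha_0)$. Suppose that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item each resulting word contains both or neither of $\tau$ and $\rho$;
\item when the member avoids $\tau$, the letter $v$ plays only leaves and pinnacles of $\tau$;
\item the members avoiding $\tau$ have at least one double site in total, and all their double sites are of the same kind.
\end{enumerate}
Then $(\tau,\rho)$ is not mirrored.
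\end{lemma}

\begin{proof}
Consider the words on $v$ and the letters of $\alpha_0$ whose pinnacle word is $\Pword(\alpha_0)$. Each has exactly one letter that is a rise or a fall. Those with $\DT=\Pin(\alpha_0)\cup\{v\}$ are precisely the results of insertions at fall sites. Those with $\AT=\Pin(\alpha_0)\cup\{v\}$ come in the same way from rise sites. By (a) and (b), the number of $\tau$-avoiders in the first set minus the number of $\rho$-avoiders in the second is the sum of \eqref{eq:cancel} over the members avoiding $\tau$. By (c), this sum is nonzero.
\end{proof}

If $\tau=\rho$ is alternating, then (a) and (b) hold automatically.

\subsection{Two patterns of length five}

\begin{proposition}\label{prop:five}
For $\tau=24153$ and $\tau=34152$, the pair $(\tau,\tau)$ is not mirrored.
\end{proposition}

\begin{proof}
For $24153$, take $\alpha_0=4628173$ and $v=5$. The only increasing triples are $468$ and $467$, and no letter has value between $4$ and $6$. So $\alpha_0$ avoids $\tau$. In every member of the fiber, the letters above $v$ are $6,8,7$, in this order. If the member avoids $\tau$ and $v$ plays a pinnacle, Lemma~\ref{lem:double}(ii) shows that $v$ plays $4$ and that its larger neighbor exceeds the letter playing $5$. That neighbor is therefore $8$. Just before $8$, the letter $v$ has one larger letter on its left and two on its right, so it cannot play $1$, $2$, or $3$. Only the fall site after $8$ can be double. In $\alpha_0$ it is double, as shown by $46285$ and $25173$.

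For $34152$, take $\alpha_0=(4,9,3,10,1,8,2,6,5)$ and $v=7$. The only increasing triple not starting with $1$ is $(4,9,10)$, and no letter has value between $3$ and $4$. So $\alpha_0$ avoids $\tau$. In every member, the letters above $v$ are $9,10,8$, in this order. Thus $v$ cannot play $1$ or $2$, and it can play $3$ only to the left of $9$. A double site is next to a larger letter, so only the rise site before $9$ can be double. In $\alpha_0$ it is double, as shown by $(7,9,3,10,5)$ and $(4,7,1,8,2)$.

Lemma~\ref{lem:obstruction} applies in both cases.
\end{proof}

\subsection{Patterns of arbitrary length}

\begin{proposition}\label{prop:long}
The pair $(\tau,\rho)$ is not mirrored in either of the following cases:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\tau=\rho$ is alternating and has at least four letters to the right of $1$;
\item $\{\tau,\rho\}=\{12\oplus\sigma,21\oplus\sigma\}$, where $1\oplus\sigma$ is alternating and $|\sigma|\ge4$.
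\end{enumerate}
\end{proposition}

We first construct $\alpha_0$ and $v$. In case (A), let $F$ be the factor $231$ if the letters $2,3,1$ occur consecutively in $\tau$ in that order, and let $F$ be the letter $1$ otherwise. In case (B), let $F$ be the initial factor $12$ or $21$ of $\tau$. The four letters after $F$ have one of the patterns
\[
 2143,\quad3142,\quad3241,\quad4132,\quad4231.
\]
In the first three cases let $G$ consist of the three letters after $F$, and in the last two let it consist of all four. The pattern $\psi$ of $G$ is then $213$, $4132$, or $4231$. The letters in odd positions of $G$ are pinnacles of $\tau$, and those in even positions are leaves. The factor $\varphi=FG$ meets the requirements of Section~\ref{sec:padding}, whose notation we retain.

Choose a word $s=s_1\cdots s_m$ and numbers $x<v$ from the following table. Its last three columns will be used later.
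\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c|c|c}
 \psi&s&x&v&\text{site}&v\text{ as a leaf}&v\text{ as a pinnacle}\\ \hline
 213&5614&2&3&\text{before }6&B_0;\ 536&B_1;\ 314\\
 4132&864173&2&5&\text{after }7&B_0;\ 8475&B_1;\ 6153\\
 4231&638274&1&5&\text{after }8&B_0;\ 8574&B_0;\ 6352
\end{array}
\end{equation}
In the first and third rows $s$ avoids $\psi$. In the second row the only occurrence is $8173$. Therefore
\begin{equation}\label{eq:seed}
 \text{every occurrence of $\psi$ in $s$ starts at $s_1$ and has a letter below $x$.}
\end{equation}
Put
\[
 W=B_0\,s_1\,B_1\,s_2\cdots B_{m-1}\,s_m,
\]
where each $B_i$ is a block with pattern $231$. The block $B_0$ lies in $(x-\frac14,x+\frac14)$, and $B_1>B_2>\cdots>B_{m-1}$ lie in $(-1,0)$.

Pad $W$, and then make one change to prevent a filler on the left from playing $F$. If $r=0$, delete the filler before $W$. If $r>0$, then $\tau_r$ is a pinnacle and $C_r$ is increasing. Delete all fillers between the first letter of $C_r$ and $W$. After each letter $y$ of $C_r$ except the last, insert a block with values just below $y$. We count these new blocks as part of $C_r$. Call $y$ together with its block, if it has one, a \emph{piece}. Each piece is consecutive in both position and value, and the pieces increase from left to right.

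The resulting word $\alpha_0$ is alternating, and its leaves all lie in the disjoint blocks just described. By Lemma~\ref{lem:fiber}, the members of its fiber are obtained by reversing some of these blocks. We use the names $W$, $B_i$, and $C_j$ in every member. If $v$ is inserted at a site where it has a larger neighbor $u$, we count it as part of $W$ or of a column, according to which contains $u$.

\begin{lemma}[Localization]\label{lem:local}
Let $\alpha\in\Fib(\alpha_0)$. Consider an occurrence of $\tau$ in $\alpha$, or in $\alpha$ with $v$ inserted at a site next to a larger letter $u$. If $u$ lies in a column, assume that $v$ plays a pinnacle. Then $\varphi$ is played in $W$.

If $\alpha=\alpha_0$ or $\alpha$ avoids $\tau$, then moreover $v$ has been inserted into $W$, and $G$ is played by $v$ together with letters of $s$.
\end{lemma}

\begin{proof}
We first check that no column contains its forbidden pair. In a column other than $C_r$, such a pair would have to include $v$. As $v$ plays a pinnacle, the other letter of the pair is smaller than $v$. Replacing $v$ by $u$ gives two original letters of the column in the same relative order, which is impossible.

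Suppose that $C_r$ contains letters playing the descent $\tau_r\tau_{r+1}$. Neither is $v$. Indeed, $\tau_{r+1}$ is not a pinnacle, and if $v$ lies in $C_r$, then all later letters of $C_r$ exceed it. The two letters therefore lie in one piece. Since $\tau_{r+1}<\tau_{r-1}<\tau_r$, so does the letter playing $\tau_{r-1}$. This piece has pattern $4132$ or $4231$, so the only possible occurrence of $231$ in it is its block. Hence $\tau_{r-1},\tau_r,\tau_{r+1}$ are three consecutive integers. If $F=1$, they are $2,3,1$, contrary to the choice of $F$. If $F=231$, then $\tau_{r-1}=3$, which is also impossible.

The proof of Lemma~\ref{lem:padding}(i)--(iii) now applies without change. If $r>0$, the letter $\tau_{r+1}$ is played to the right of $C_r$, and no filler separates $C_r$ from $W$. If $r=0$, nothing precedes $W$. Thus $\varphi$ is played in $W$.

Suppose that a letter of $G$ is played in $B_i$. All letters of $W$ before $B_i$ exceed that block, so $F$ is played in $B_i$. The first letter of $G$ is then played in $B_i$ because of its position, and the second because of its value. Hence $F=1$, the block plays the factor $132$ of $\tau$, and $\psi=213$. This cannot happen in $\alpha_0$, where $B_i$ has pattern $231$. It cannot happen when $\alpha$ avoids $\tau$ either, since $B_is_{i+1}$ would be a spaced occurrence of $\varphi$.

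It remains to exclude that $G$ is played entirely by letters of $s$. By \eqref{eq:seed}, these would start at $s_1$ and include a letter below $B_0$. But $F$ would then be played by letters of $B_0$ or by $v$, and these are too large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
We verify the hypotheses of Lemma~\ref{lem:obstruction}, beginning with (c). Applied with no insertion, Lemma~\ref{lem:local} shows that $\alpha_0$ avoids $\tau$. Insert $v$ into $\alpha_0$ at the site given in \eqref{eq:table}. Each of the last two columns of the table lists a block and an occurrence of $\psi$ above it and to its right. The block has pattern $231$, so it contains $F$. These spaced occurrences of $\varphi$ extend to occurrences of $\tau$, and the site is double.

Now let $\alpha\in\Fib(\alpha_0)$ avoid $\tau$, and consider any double site. By Lemmas~\ref{lem:double}(ii) and~\ref{lem:local}, the site is next to a letter of $s$ that exceeds $v$. In both occurrences, $G$ is played by $v$ together with letters of $s$.

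\smallskip
\noindent\emph{Case 1: $\psi=213$.}
To play a leaf, $v$ must lie between $5$ and $6$. To play a pinnacle immediately after $5$, it must be the first letter of $314$. But then $F$ would be played in $B_0$, which lies above the letter $1$. Only the site before $6$ remains.

\smallskip
\noindent\emph{Case 2: $\psi=4132$.}
The letters of $s$ above $v$ form $867$, and those below form $413$. So $v$ cannot play the $1$ or the $4$ of $\psi$. To play the $3$, it must lie between the letters $1$ and $3$ of $s$, and hence next to $7$. To play the $2$, it must follow $7$, because no letter of $s$ separates $8$ from $6$. Only the site after $7$ remains.

\smallskip
\noindent\emph{Case 3: $\psi=4231$.}
The letters of $s$ above $v$ form $687$, and those below form $324$. Again $v$ cannot play the $1$ or the $4$ of $\psi$. To play the $2$, it must lie between $8$ and $7$. To play the $3$, it must lie between the letters $3$ and $2$ of $s$. Only the site after $8$ remains.

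\smallskip
This proves (c), and with it case (A). In case (B), the only rise or fall of $\tau$ is the letter $2$. If $v$ played it, then $\alpha$ would have an occurrence of $\sigma$ above $v$. The initial block $B_0$ would complete this to an occurrence of $\tau$ in $\alpha$. Hence (b) holds.

For (a), suppose that a word obtained by an insertion contains $12\oplus\sigma$ or $21\oplus\sigma$. Fix the corresponding occurrence of $\sigma$, and let $Q$ be the set of letters below it and to its left. Then $|Q|\ge2$, and a smaller neighbor of a letter in $Q$ is in $Q$.

A block that meets $Q$ without being contained in it must contain both the first and the smallest letter of the occurrence of $\sigma$. These two letters are distinct, since $\sigma_1>\sigma_2$. So there is at most one such block, and only its first letter lies in $Q$. That letter has no neighbor in $Q$, because its left neighbor, if any, exceeds the whole block. Start at any other letter of $Q$ and pass to smaller neighbors until a leaf is reached. The block of this leaf is contained in $Q$. It contains both $12$ and $21$, so the word contains both $\tau$ and $\rho$.
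\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (iii). For $\{132,231\}$ and $\{23154,45132\}$, use Proposition~\ref{prop:balanced} and follow the bijection of Lemma~\ref{lem:switch} by reversal. For the other two pairs, use the involution $\Theta$ from the proof of Theorem~\ref{thm:extension}. The map $\rev\circ\,\Theta$ takes $\Av_n(2143)$ to $\Av_n(3421)$ and $\Av_n(1243)$ to $\Av_n(3412)$. These maps and their inverses give (ii), which implies (i).

Assume (i), and put $\rho=\rev(\tau')$. Then $(\tau,\rho)$ is mirrored, so $\tau\approx\rho$ and the patterns have the same length $k$. By Lemma~\ref{lem:switch}, $\DT$ and $\AT$ have the same distribution on $S_k$. Taking $n=k$ therefore gives
\begin{equation}\label{eq:types}
 \DT(\tau)=\AT(\rho).
\end{equation}
We are free to interchange $\tau$ and $\tau'$, which replaces $(\tau,\rho)$ by $(\rev(\rho),\rev(\tau))$.

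Suppose first that $\tau\ne\rho$. By Theorem~\ref{thm:pword}, we may assume that $\{\tau,\rho\}=\{12\oplus\sigma,21\oplus\sigma\}$, with $\sigma$ nonempty. Each letter of $\sigma$ has the same type in $\tau$, in $\rho$, and in $1\oplus\sigma$. By \eqref{eq:types}, none of them is a rise or a fall, so $1\oplus\sigma$ is alternating. Proposition~\ref{prop:long}(B) forces $\sigma=21$. This gives the pairs $\{2143,3421\}$ and $\{1243,3412\}$.

Suppose now that $\tau=\rho$. By \eqref{eq:types}, $\tau$ is alternating. If $k=3$, we obtain $\{132,231\}$. If $k\ge5$, Proposition~\ref{prop:long}(A) shows that at most three letters lie on each side of $1$. Since $1$ is a leaf, both numbers are even. Thus $k=5$ and $\tau_3=1$. Up to reversal, $\tau$ is $23154$, $24153$, or $34152$. Proposition~\ref{prop:five} excludes the last two, leaving $\{23154,45132\}$.
\end{proof}

\section{Consequences}\label{sec:consequences}

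\subsection{Keeping the order of the pinnacles}

No nontrivial pair remains if the reversal in \eqref{eq:main} is omitted.

\begin{corollary}
If $(\DT,\Pword)$ has the same distribution on $\Av_n(\tau)$ and $\Av_n(\rho)$ for every $n$, then $\tau=\rho$.
\end{corollary}

\begin{proof}
We have $\tau\approx\rho$, and taking $n=|\tau|$ gives $\DT(\tau)=\DT(\rho)$. In each pair of Theorem~\ref{thm:pword}, the letter $2$ is a descent top of exactly one pattern.
\end{proof}

Our obstructions use the order of the pinnacles. They do not classify patterns of every length by $\DT$ alone or by $(\DT,\Pin)$.

\subsection{Descent polynomials}

The involutions $\theta_v$ give a $\gamma$-expansion for the new class. Related expansions, for classes defined by alternating patterns of length five including $23154$, are discussed by Wang \cite[Section~5]{Wang}.

\begin{corollary}
Let $\gamma_{n,j}$ count the permutations in $\Av_n(23154)$ with $j$ pinnacles and no fall. For $n\ge1$,
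\[
 \sum_{\pi\in\Av_n(23154)}t^{|\DT(\pi)|}
 =\sum_j\gamma_{n,j}\,t^j(1+t)^{n-1-2j}.
\]
In particular, this polynomial is symmetric and unimodal.
\end{corollary}

\begin{proof}
Fix a set of $j$ pinnacles and a set of $j+1$ leaves. By Proposition~\ref{prop:balanced} and the proof of Lemma~\ref{lem:switch}, all ways of declaring the other $n-1-2j$ letters to be rises or falls are realized by equally many avoiders. The descent tops are the pinnacles and the falls.
\end{proof}

\subsection{Dumont permutations of the first kind}

Since $\Phi$ preserves descent tops, \eqref{eq:vincular} gives the following comparison.

\begin{corollary}
For every $S\subseteq[n]$ and every $m\ge0$,
\[
\begin{split}
 &\bigl|\{\pi\in\Av_n(2143):\DT(\pi)=S,\ (2\text{-}31)\pi\le m\}\bigr|\\
 &\qquad\ge\bigl|\{\pi\in\Av_n(3421):\DT(\pi)=S,\ (13\text{-}2)\pi\le m\}\bigr|.
\end{split}
\]
\end{corollary}

\begin{proof}
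The map $\Phi^{-1}$ of Theorem~\ref{thm:extension} injects the second set into the first.
\end{proof}

For even $n$ and $S=\{2,4,\ldots,n\}$, these are Dumont permutations of the first kind. In that case the corollary is the inequality between cumulative distributions that Burstein and Jones \cite[Section~5.1]{BJ} proposed as a refinement of their Wilf-equivalence conjecture.

\end{document}
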